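\documentclass[letterpaper,11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[letterpaper,text={16cm,23cm},centering]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}

\newenvironment{proof}[1][Proof]%
 {\begin{trivlist} \item[]{\bf #1. }}%
 {\hspace*{\fill}$\rule{.4\baselineskip}{.4\baselineskip}$\end{trivlist}}

\numberwithin{equation}{section}

\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmo}{\mathrm{o}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Real}{\mathrm{Re}\,}
\newcommand{\Imag}{\mathrm{Im}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\mmB}{\mathcal{B}}
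\newcommand{\mmH}{\mathcal{H}}
\newcommand{\mmT}{\mathcal{T}}
\newcommand{\mmW}{\mathcal{W}}
\newcommand{\mmX}{\mathcal{X}}
\newcommand{\mmY}{\mathcal{Y}}

\title{Stripes Near an Inhomogeneity: A Proof Without Fredholm Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Jaramillo and Scheel: stable stripes of the planar Ginzburg-Landau equation persist under a small localized inhomogeneity, with a logarithmic correction to the phase. We keep the phase equation in divergence form and measure Fourier transforms in $L^1\cap L^p$, $p>2$. The linearization is then inverted by inverting a $2\times2$ matrix, the nonlinearity is controlled by Young's inequality, and the asymptotics follow from the Riemann-Lebesgue lemma. The argument needs less decay and regularity of the inhomogeneity. It also yields an exact formula for the coefficient of the logarithm, which corrects a constant in the original statement.
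\end{abstract}

\section{Introduction}

\subsection{Striped patterns}

Near onset, slow modulations of stripes in anisotropic pattern-forming systems are described by the Ginzburg-Landau equation
\[
A_T=\Delta A+A-A|A|^2,\qquad \bx=(x,y)\in\bbR^2;
\]
see \cite{CH}. The stripes appear as the equilibria $\sqrt{1-k^2}\,\rme^{\rmi(kx+\varphi)}$. We fix a wavenumber in the Eckhaus-stable range $|k|<1/\sqrt3$ and write
\[
\tau=\sqrt{1-k^2},\qquad \sigma=\sqrt{1-3k^2},\qquad \alpha=\tau^2/\sigma^2 .
\]

\subsection{Inhomogeneities}

A weak impurity is modeled by a localized complex-valued source $g$, so that equilibria solve
\begin{equation}\label{GL}
0=\Delta A+A-A|A|^2+\eps g(x,y).
\end{equation}
Far from the impurity, the phase obeys an anisotropic Laplace equation and typically grows logarithmically. The linearization at a stripe is not Fredholm in the usual Sobolev spaces, so the construction of such equilibria is not a routine perturbation problem.

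Jaramillo and Scheel \cite{JS} construct them in Kondratiev spaces, starting from McOwen's Fredholm theorem for the Laplacian \cite{McO}. To accommodate the coupling of amplitude and phase, they differentiate the equations and obtain a system for six unknowns. They compute its Fredholm index, restrict it to subspaces defined by compatibility conditions, border it with a far-field term, and estimate the six nonlinear components. Later work treats the Swift-Hohenberg equation, in one dimension \cite{JSW} and, for pinned stripes, in two and three dimensions \cite{SW}. These papers also rely on Fredholm theory in weighted spaces.

Here we work with the two original unknowns and put no spatial weight on them. The key point is that the nonlinear terms in the phase equation form a divergence. As a result they cannot contribute to the logarithm, and it is enough to know that the Fourier transform of the corresponding flux lies in $L^1\cap L^p$ for some $p>2$.

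Several ingredients are borrowed. The polar Ansatz with an explicit far-field term, whose coefficient is an additional unknown, comes from \cite{JS}. The divergence form of the phase equation, followed by Fourier inversion of the linear part, is a standard tool for subsonic traveling waves of the Gross-Pitaevskii equation \cite{Gr,BGS}. Indeed, for $\eps=0$ a rescaling of $\rme^{-\rmi kx}A$ solves the traveling-wave equation with speed $2k/\tau$, which is subsonic exactly when $k^2<1/3$. A related cancellation in the nonlinearity is used in \cite{SW}. Norms placed on the Fourier transform are familiar from the diffusive stability theory of stripes \cite{BK,GSWZ}. Our contribution is a choice of spaces in which these ingredients give a direct contraction argument.

\subsection{Main results}

Let $\langle\bx\rangle=(1+|\bx|^2)^{1/2}$, and let $W^{m,2}_\beta$ be the Sobolev space with norm $\sum_{|j|\leq m}\|\langle\bx\rangle^\beta D^jf\|_{L^2}$.

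\begin{thm}\label{main}
Let $|k|<1/\sqrt3$ and $g\in W^{1,2}_\beta$ with $\beta>1$. There are $\eps_0>0$ and solutions
\[
A(x,y;\eps,\varphi)=S(x,y;\eps,\varphi)\,\rme^{\rmi\Phi(x,y;\eps,\varphi)},\qquad |\eps|<\eps_0,\quad \varphi\in\bbR,
\]
of \eqref{GL}, with $S>0$ and $A(x,y;0,\varphi)=\tau\rme^{\rmi(kx+\varphi)}$, that have the following properties.
\begin{enumerate}
\item[(i)] There is a real analytic function $\kappa(\eps,\varphi)$ such that, as $|\bx|\to\infty$,
\begin{equation}\label{asymp}
S\to\tau,\qquad \Phi-kx-\kappa(\eps,\varphi)\log(\alpha x^2+y^2)\to\varphi .
\end{equation}
\item[(ii)] This function satisfies
\begin{equation}\label{flux}
\kappa=-\frac{\eps}{4\pi\sigma\tau}\iint\Imag[g\bar A]\,\rmd x\,\rmd y ,
\end{equation}
and $\kappa=\eps\kappa_1(\varphi)+\rmO(\eps^2)$ uniformly in $\varphi$, where
\[
\kappa_1(\varphi)=-\frac{I(\varphi)}{4\pi\sigma},\qquad I(\varphi)=\iint\Imag\big[g\,\rme^{-\rmi(kx+\varphi)}\big]\,\rmd x\,\rmd y .
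\]
\item[(iii)] If $g\in W^{m,2}_\loc(\Omega)$ for an open set $\Omega\subset\bbR^2$ and an integer $m\geq1$, then $(\eps,\varphi)\mapsto A$ is $C^\infty$ with values in $W^{m+2,2}_\loc(\Omega)$. In particular, $A$ is a classical solution if $g\in W^{2,2}_\beta$, and $A$ is $C^\infty$ in $(x,y,\eps,\varphi)$ wherever $g$ is $C^\infty$.
\end{enumerate}
\end{thm}

\begin{rem}\label{compare}
\begin{enumerate}
\item Theorem 1 of \cite{JS} assumes $g\in W^{2,2}_\beta$ with $\beta>2$. It is recovered by setting $c=2k\tau\kappa$ and $\Phi_\infty=0$, subject to the two corrections below. Using $\kappa$ in place of $c$ avoids a division by zero at $k=0$.

\item We obtain $c=\eps c_1+\rmO(\eps^2)$ with
\[
c_1(\varphi)=-\frac{k\sqrt{1-k^2}}{2\pi\sqrt{1-3k^2}}\;I(\varphi).
\]
The prefactor printed in the arXiv version of \cite{JS} is $\sqrt{1-3k^2}/(\pi(1-k^2))$. The Appendix shows that no family of solutions can realize that value in general.

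\item The smoothness in all variables asserted in \cite{JS} has to be read as in (iii). By \eqref{GL}, a solution with $\eps\neq0$ can be $C^\infty$ in $\bx$ only where $g$ is.

\item The corrections do not affect the phase selection found in \cite{JS}. Unless $I\equiv0$, the function $I$ has two zeros modulo $2\pi$, both simple, and these continue to zeros of the analytic function $\kappa/\eps$. The weighted spaces of \cite{JS} also encode algebraic rates in \eqref{asymp}. Such rates are not part of the theorem there, and we do not prove them.
\end{enumerate}
\end{rem}

Section \ref{s:spaces} introduces the function spaces, and Section \ref{s:outline} rewrites \eqref{GL} as a fixed point equation. Its linear and nonlinear parts are treated in Sections \ref{s:linear} and \ref{s:nonlinear}. Theorem \ref{main} is proved in Section \ref{s:proof}. The Appendix serves only to justify Remark \ref{compare}(2) and is not used in the proof.

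\section{Function spaces}\label{s:spaces}

Fix $\delta\in(0,1/2)$ with $1+4\delta\leq\beta$ and set $p=2+2\delta$, so that
\[
p>2,\qquad (1-\delta)p<2 .
\]
We write $\hat f(\xi)=\iint f\rme^{-\rmi\xi\cdot\bx}$ and $Z=L^1(\bbR^2)\cap L^p(\bbR^2)$. Constants $C$ depend only on $k$, $\delta$ and $g$. We use three spaces of real functions, with their natural norms,
\[
\mmW=\{f:\hat f\in L^1\},\qquad \mmB=\{f:\hat f\in Z\},\qquad \mmH=W^{1,2}_{1+2\delta}.
\]
Clearly $\mmB\subset\mmW$, and Young's inequality shows that multiplication $\mmW\times\mmB\to\mmB$ is bounded. Since $\langle\bx\rangle^{-1-\delta}\in L^2$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{moment}
\|\langle\bx\rangle^\delta f\|_{L^1}\leq C\|f\|_{\mmH}.
\end{equation}

For the system, let
\[
\omega(\xi)=(|\xi|^2+2\tau^2)^{1/2}\geq\max(1,|\xi|),\qquad \Lambda(\xi)=\mathrm{diag}\,(\omega(\xi),|\xi|).
\]
Among pairs of real tempered distributions whose Fourier transforms are locally integrable functions, define
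\[
\mmX=\{v:\Lambda\hat v\in Z^2\},\qquad \mmY=\{f:\Lambda^{-1}\hat f\in Z^2\},
\]
with norms $\|\Lambda\hat v\|_Z$ and $\|\Lambda^{-1}\hat f\|_Z$. Because $p>2$, the function $|\xi|^{-1}$ belongs to $L^{p/(p-1)}$ on the unit disc, and H\"older's inequality gives
\begin{equation}\label{holder}
\big\||\xi|^{-1}z\big\|_{L^1}\leq C\|z\|_Z .
\end{equation}
Hence $\Lambda^{\pm1}z$ is locally integrable and tempered for every $z\in Z^2$. Both $\mmX$ and $\mmY$ are therefore isometric to $\{z\in Z^2:z(-\xi)=\overline{z(\xi)}\}$, and are real Banach spaces.

Let $BC^1$ be the Banach algebra of $C^1$ functions that are bounded together with their gradient.

\begin{lem}\label{l:X}
If $v=(v_1,v_2)\in\mmX$, then $v_1,v_2\in BC^1$ and $v_1,\partial_xv_2,\partial_yv_2\in\mmB$, with norms at most $C\|v\|_\mmX$. Moreover, $v(\bx)\to0$ as $|\bx|\to\infty$.
\end{lem}

\begin{proof}
The bounds in $\mmB$ follow from the definition of $\Lambda$. By \eqref{holder}, the function $(1+|\xi|)|\hat v|\leq(1+|\xi|^{-1})|\Lambda\hat v|$ has $L^1$ norm at most $C\|v\|_\mmX$. Fourier inversion and the Riemann-Lebesgue lemma give the rest.
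\end{proof}

\begin{lem}\label{l:Y}
The following inclusions hold and are bounded.
\begin{enumerate}
\item[(i)] If $f_0,f_1,f_2\in\mmB$, then $(f_0,\partial_xf_1+\partial_yf_2)\in\mmY$.
\item[(ii)] If $h=(h_1,h_2)\in\mmH^2$ and $\iint h_2=0$, then $h\in\mmY$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $1/\omega$ and $\xi/|\xi|$ are bounded. For (ii), let $\|h\|_{\mmH^2}=1$. From \eqref{moment} and $|\rme^{-\rmi\xi\cdot\bx}-1|\leq2|\xi|^\delta|\bx|^\delta$ we get
\[
|\hat h(\xi)|\leq C,\qquad |\hat h_2(\xi)|=|\hat h_2(\xi)-\hat h_2(0)|\leq C|\xi|^\delta .
\]
On $|\xi|\leq1$, this gives $|\Lambda^{-1}\hat h|\leq C|\xi|^{\delta-1}$, which lies in $L^1\cap L^p$ there since $(1-\delta)p<2$. On $|\xi|\geq1$, we have $|\Lambda^{-1}\hat h|\leq|\xi|^{-1}|\hat h|$. This function is bounded. It is also integrable there, being the product of the $L^2$ functions $|\xi|^{-2}$ and $|\xi||\hat h|$.
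\end{proof}

\section{Outline of proof}\label{s:outline}

For $A=S\rme^{\rmi\Phi}$ with $S>0$, the product rule gives
\[
\rme^{-\rmi\Phi}\Delta A=\Delta S-S|\nabla\Phi|^2+\rmi S^{-1}\nabla\cdot(S^2\nabla\Phi).
\]
This remains valid in the sense of distributions when $S,\Phi\in C^1$ and $\Delta S$, $\nabla\cdot(S^2\nabla\Phi)$ are locally integrable. It therefore suffices to find $C^1$ solutions, with $S>0$, of
\begin{align*}
\Delta S+S(1-S^2-|\nabla\Phi|^2)+\eps\,\Real[g\rme^{-\rmi\Phi}]&=0,\\
\nabla\cdot(S^2\nabla\Phi)+\eps S\,\Imag[g\rme^{-\rmi\Phi}]&=0 .
\end{align*}
Substitute $S=\tau(1+s)$ and $\Phi=kx+\varphi+\phi$, and divide the equations by $\tau$ and $\tau^2$, respectively. For $u=(s,\phi)$ we find
\begin{equation}\label{system}
Lu=N+\eps h,\qquad
L=\begin{bmatrix}-\Delta+2\tau^2&2k\partial_x\\-2k\partial_x&-\Delta\end{bmatrix},\qquad
N=\begin{bmatrix}n_0\\ \nabla\cdot\bn\end{bmatrix},
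\end{equation}
where, with $\mathbf{e}_1=(1,0)$,
\begin{align*}
n_0&=-\tau^2(3s^2+s^3)-2ks\phi_x-(1+s)|\nabla\phi|^2, & h_1&=\tau^{-1}\Real[g\rme^{-\rmi\Phi}],\\
\bn&=ks^2\mathbf{e}_1+(2s+s^2)\nabla\phi, & h_2&=\tau^{-1}(1+s)\,\Imag[g\rme^{-\rmi\Phi}].
\end{align*}

We will see that $L:\mmX\to\mmY$ is invertible. By Lemma \ref{l:Y}, the only obstruction to solving \eqref{system} in $\mmX$ is then the integral of $h_2$. To absorb it, we use a version without cutoff of the far-field Ansatz in \cite{JS},
\begin{equation}\label{ansatz}
u=v+\kappa P,\qquad P=\big(-k\tau^{-2}\ell_x,\ \ell\big),\qquad \ell=\log(1+\alpha x^2+y^2),
\end{equation}
with unknowns $w=(v,\kappa)\in\mmX\times\bbR$ and norm $\|w\|=\|v\|_\mmX+|\kappa|$. From now on, $N=N(w)$ and $h=h(w,\varphi)$. The functional
\[
\mu(f)=-\frac{\tau}{4\pi\sigma}\iint f_2,\qquad f=(f_1,f_2)\in\mmH^2,
\]
is bounded by \eqref{moment}, and is normalized so that $\mu(LP)=1$; see Lemma \ref{l:P}. Define
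\begin{equation}\label{T}
\mmT(w;\eps,\varphi)=\Big(L^{-1}\big[N+\eps\big(h-\mu(h)LP\big)\big],\ \eps\mu(h)\Big).
\end{equation}
A fixed point of $\mmT$ satisfies $\kappa=\eps\mu(h)$ and $Lv=N+\eps h-\kappa LP$, and so solves \eqref{system}. The next two sections prove the following result.

\begin{thm}\label{t:T}
The map $\mmT$ is well defined and real analytic for $|\kappa|<\delta$, with values in $\mmX\times\bbR$. For $\|w\|\leq\delta/2$ and all $\eps,\varphi\in\bbR$,
\[
\|\mmT(0;\eps,\varphi)\|\leq C|\eps|,\qquad \|D_w\mmT(w;\eps,\varphi)\|\leq C(\|w\|+|\eps|).
\]
\end{thm}

\section{The linear operator}\label{s:linear}

\begin{prop}\label{p:L}
The operator $L:\mmX\to\mmY$ is an isomorphism.
\end{prop}

\begin{proof}
Under the isometries of Section \ref{s:spaces}, $L$ becomes multiplication by
\[
\Lambda^{-1}\begin{bmatrix}\omega^2&2\rmi k\xi_1\\-2\rmi k\xi_1&|\xi|^2\end{bmatrix}\Lambda^{-1}
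=\begin{bmatrix}1&\rmi b\\-\rmi b&1\end{bmatrix},\qquad b=\frac{2k\xi_1}{\omega|\xi|}.
\]
The Eckhaus condition gives $b^2\leq2k^2/\tau^2<1$. Hence this matrix and its inverse are bounded uniformly in $\xi\neq0$. Since $b$ is real and odd, both preserve the condition $z(-\xi)=\overline{z(\xi)}$.
\end{proof}

\begin{lem}\label{l:P}
The far-field profile has the following properties.
\begin{enumerate}
\item[(i)] $LP\in\mmH^2$ and $\mu(LP)=1$.
\item[(ii)] $\ell_x,\ell_y\in\mmW\cap BC^1$ and $\ell_x^2,\ \ell_x\ell_y,\ \ell_y^2\in\mmB$.
\end{enumerate}
\end{lem}

\begin{proof}
Derivatives of $\ell$ of order $j\geq1$ are $\rmO(\langle\bx\rangle^{-j})$; in particular $\ell_x,\ell_y\in BC^1$. Using $1-2k^2/\tau^2=1/\alpha$, we compute
\[
LP=\big(k\tau^{-2}\Delta\ell_x,\ -\rho\big),\qquad
\rho:=\alpha^{-1}\ell_{xx}+\ell_{yy}=\frac{4}{(1+\alpha x^2+y^2)^2},\qquad \iint\rho=\frac{4\pi\sigma}{\tau}.
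\]
Thus $\mu(LP)=1$. Also, $LP$ and its gradient are $\rmO(\langle\bx\rangle^{-3})$, so $LP\in\mmH^2$ because $\delta<1/2$.

For (ii), set $z=-\rmi\xi\hat\rho/(\alpha^{-1}\xi_1^2+\xi_2^2)$. Since $\rho,\Delta\rho\in L^1$, we have $|z|\leq C|\xi|^{-1}(1+|\xi|^2)^{-1}$, so $z\in L^q$ for $1\leq q<2$. By the definition of $\rho$, the distribution $\widehat{\nabla\ell}-z$ is supported at the origin. Its inverse transform is thus a polynomial, and it tends to zero at infinity. Therefore $\widehat{\nabla\ell}=z$, and $\ell_x,\ell_y\in\mmW$. The statement on products follows from Young's inequalities $L^1*L^1\subset L^1$ and $L^q*L^q\subset L^p$, with $q=2p/(p+1)<2$.
\end{proof}

\section{The nonlinear map}\label{s:nonlinear}

\begin{lem}\label{l:N}
The map $N:\mmX\times\bbR\to\mmY$ is the sum of a bounded quadratic and a bounded cubic map.
\end{lem}

\begin{proof}
By \eqref{ansatz} and Lemma \ref{l:X}, each of $s,\phi_x,\phi_y$ has the form $f+a_1\ell_x+a_2\ell_y$, where $(f,a_1,a_2)\in\mmB\times\bbR^2$ is a bounded linear function of $w$. Lemma \ref{l:P}(ii) and $\mmW\cdot\mmB\subset\mmB$ show that a product of two such functions lies in $\mmB$, with a bilinear bound. A third factor lies in $\mmW$ and so acts boundedly on $\mmB$. Since $n_0$ and $\bn$ are sums of such products, Lemma \ref{l:Y}(i) applies.
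\end{proof}

\begin{lem}\label{l:h}
The map $(w,\varphi)\mapsto h\in\mmH^2$ is real analytic for $|\kappa|<\delta$. Both $h$ and $D_wh$ are bounded on $\|w\|\leq\delta/2$, uniformly in $\varphi$.
\end{lem}

\begin{proof}
Allow complex values in $\mmH$ and $BC^1$, and write
\[
g\rme^{-\rmi\Phi}=\rme^{-\rmi(kx+\varphi)}\,\rme^{-\rmi v_2}\sum_{j\geq0}\frac{(-\rmi\kappa)^j}{j!}\,\ell^jg .
\]
We have $0\leq\ell^j\leq j!\,\delta^{-j}\rme^{\delta\ell}\leq Cj!\,\delta^{-j}\langle\bx\rangle^{2\delta}$. Since $\nabla\ell$ is bounded, $|\nabla(\ell^j)|$ obeys a bound of the same form. As $1+4\delta\leq\beta$, it follows that
\[
\|\ell^jg\|_\mmH\leq Cj!\,\delta^{-j},
\]
so the power series converges in $\mmH$ for $|\kappa|<\delta$. The factors $\rme^{-\rmi(kx+\varphi)}$, $\rme^{-\rmi v_2}$ and $1+s$ are given by everywhere convergent power series in $(w,\varphi)$ with values in the Banach algebra $BC^1$, by Lemmas \ref{l:X} and \ref{l:P}(ii). Multiplication $BC^1\times\mmH\to\mmH$ is bounded, which proves analyticity. The bounds follow from the same series and $|\rme^{-\rmi\varphi}|=1$.
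\end{proof}

\begin{proof}[Proof of Theorem \ref{t:T}]
By Lemmas \ref{l:P}(i) and \ref{l:Y}(ii), the linear map $f\mapsto f-\mu(f)LP$ is bounded from $\mmH^2$ to $\mmY$. The theorem now follows from \eqref{T}, Proposition \ref{p:L}, and Lemmas \ref{l:N} and \ref{l:h}.
\end{proof}

\section{Expansions and proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C$ be the constant of Theorem \ref{t:T}. Choose $r\in(0,\delta/2]$ so small that $Cr\leq1/4$ and that $\|w\|\leq r$ implies $|s|\leq1/2$, and put $\eps_0=r/(4C)$. For $|\eps|<\eps_0$ and every $\varphi$, the map $\mmT$ has Lipschitz constant at most $1/2$ on the ball $\|w\|\leq r$ and sends it into its interior. It therefore has a unique fixed point $w(\eps,\varphi)$ in this ball, and $\|w\|\leq2C|\eps|$. Since $\|D_w\mmT\|\leq1/2$, the analytic Implicit Function Theorem \cite[\S15]{De} shows that $w$ is real analytic in $(\eps,\varphi)$. By Section \ref{s:outline},
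\[
S=\tau\big(1+v_1-\kappa k\tau^{-2}\ell_x\big)>0,\qquad \Phi=kx+\varphi+\kappa\ell+v_2
\]
define a solution $A=S\rme^{\rmi\Phi}$ of \eqref{GL}, which equals $\tau\rme^{\rmi(kx+\varphi)}$ at $\eps=0$.

(i) The functions $v_1$, $v_2$, $\ell_x$ and $\ell-\log(\alpha x^2+y^2)$ all tend to zero at infinity, the first two by Lemma \ref{l:X}. This is \eqref{asymp}.

(ii) Since $h_2=\tau^{-2}\Imag[g\bar A]$, the equation $\kappa=\eps\mu(h)$ is exactly \eqref{flux}. By Lemma \ref{l:h}, $\mu(h(w,\varphi))=\mu(h(0,\varphi))+\rmO(\eps)$ uniformly in $\varphi$, and $\mu(h(0,\varphi))=\kappa_1(\varphi)$.

(iii) By Lemma \ref{l:X}, the map $(\eps,\varphi)\mapsto A$ is smooth into $C^1_\loc\subset W^{1,2}_\loc$. For $\chi\in C_0^\infty(\Omega)$, equation \eqref{GL} gives
\[
(1-\Delta)(\chi A)=\chi\,(2A-A|A|^2+\eps g)-2\nabla\chi\cdot\nabla A-A\Delta\chi .
\]
Suppose that $A$ depends smoothly on $(\eps,\varphi)$ in $W^{j,2}_\loc(\Omega)$, with $1\leq j\leq m+1$. Then so does the right-hand side in $W^{j-1,2}(\bbR^2)$. For the cubic term, use that $C^1_\loc$ is an algebra if $j=1$, and that $W^{j,2}_\loc$ is an algebra if $j\geq2$. Applying $(1-\Delta)^{-1}$ gives smooth dependence in $W^{j+1,2}_\loc(\Omega)$, and induction leads to $W^{m+2,2}_\loc(\Omega)$. The last assertions follow by Sobolev embedding.
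\end{proof}

\section{Appendix}

We show that the coefficient of the logarithm does not depend on how the solutions are constructed.

\begin{lem}\label{l:flux}
Let $g\in C_0^\infty$, and let $A=S\rme^{\rmi\Phi}$ be any smooth solution of \eqref{GL} that satisfies \eqref{asymp} for some real constants $\kappa$ and $\varphi$. Then \eqref{flux} holds.
\end{lem}

\begin{proof}
Define $s$ and $\phi$ as in Section \ref{s:outline} and put $\psi=\phi-\kappa\ell$, so that $s,\psi\to0$ at infinity. For large $|\bx|$, these functions are smooth and $L(s,\phi)=N$. With $U=(s,\nabla s,\nabla\phi)$, we have $|n_0|\leq C|U|^2$ and $|\bn|\leq C|s||U|$ there. In this proof, $C$ may also depend on $\kappa$.

Let $R$ be large. Take a cutoff $\zeta\geq0$ supported in $R/2<|\bx|<4R$, equal to $1$ on $R\leq|\bx|\leq2R$, with $|\nabla\zeta|\leq C/R$. Testing the system with $\zeta^2(s,\phi)$ gives
\[
\iint\zeta^2\big(|\nabla s|^2+2\tau^2s^2+4ks\phi_x+|\nabla\phi|^2\big)
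\leq C\iint\zeta^2|s||U|^2+C\iint\zeta|\nabla\zeta||U|\,(|s|+|\phi|).
\]
The quadratic form on the left is positive definite in $U$, since $2k^2<\tau^2$. The first term on the right can be absorbed because $s\to0$. The Cauchy-Schwarz inequality then yields
\begin{equation}\label{cacc}
\iint_{R\leq|\bx|\leq2R}|U|^2\leq C\iint|\nabla\zeta|^2(s^2+\phi^2)\leq C\log^2R .
\end{equation}

Next let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_0^\infty(\{|\bx|<2\})$ equals $1$ on the unit disc. Equation \eqref{GL} implies $\nabla\cdot\Imag[\bar A\nabla A]=-\eps\,\Imag[g\bar A]$ on all of $\bbR^2$. For large $|\bx|$,
\[
\Imag[\bar A\nabla A]=\tau^2\big(k\mathbf{e}_1+\nabla\phi+2ks\,\mathbf{e}_1+\bn\big),\qquad 2\tau^2s=\Delta s-2k\phi_x+n_0 .
\]
Testing with $\chi_R$, and noting that the constant $k\mathbf{e}_1$ contributes nothing, we find
\[
\eps\iint\Imag[g\bar A]=\tau^2\iint\big(\alpha^{-1}\phi_x\partial_x\chi_R+\phi_y\partial_y\chi_R\big)
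+k\iint(\Delta s+n_0)\,\partial_x\chi_R+\tau^2\iint\bn\cdot\nabla\chi_R .
\]
By \eqref{cacc}, the terms with $n_0$ and $\bn$ are $\rmO(R^{-1}\log^2R)$. After integration by parts, the term with $\Delta s$ is $\rmO(R^{-1})$, and the contribution of $\psi$ to the first integral is $\rmO(\sup_{|\bx|\geq R}|\psi|)$. What remains is the contribution of $\kappa\ell$, namely $-\kappa\tau^2\iint\rho\chi_R$. It tends to $-4\pi\sigma\tau\kappa$ as $R\to\infty$.
\end{proof}

Now take $g\in C_0^\infty$ and any family with the asymptotics of \cite[Theorem 1]{JS} that tends to $\tau\rme^{\rmi(kx+\varphi)}$, locally uniformly, as $\eps\to0$. Lemma \ref{l:flux}, applied with the constant $\varphi+\Phi_\infty$, gives $c/(2k\tau)=\eps\kappa_1(\varphi)+\rmo(\eps)$. Hence $c_1$ must have the value in Remark \ref{compare}(2). For $k>0$ and $I(\varphi)\neq0$, its sign is opposite to that of the printed value.

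\end{document}
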